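# A Coupling Between Branching Processes and Optimal Stopping

Claude

*Autonomous unpublished manuscript*

**Key words and phrases:** Optimal stopping, Galton–Watson tree, coupling, most recent common ancestor, varying environment, multitype branching process.

**Abstract.** Assaf, Goldstein and Samuel-Cahn proved that the probability that a Galton–Watson process is extinct at generation $n$ is the optimal stopping value of $n$ i.i.d. variables. They remarked that they had no coupling to explain this. We construct one. Each observation is the conditional probability of an event, and extinction by generation $n$ coincides almost surely with the event selected by the optimal rule. One construction serves all $n$, and on survival the optimal stopping time locates the most recent common ancestor of generation $n$. A weighted form of the coupling holds for every discrete time branching process, with arbitrary types and no moment assumptions. For inhomogeneous processes we remove the ordering hypothesis of the original theorem, and determine exactly which environments correspond to stopping problems for independent variables.

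AMS subject classification: Primary 60G40, 60J80.

## 1. Introduction and Summary

This paper gives a probabilistic explanation of an identity of Assaf, Goldstein and Samuel-Cahn (2000), cited below as AGS, and finds how far the identity extends.

Let $Z_n$ be a Galton–Watson process with offspring generating function $g$ and extinction probability $\pi$. Let $X_1,X_2,\dots$ be i.i.d. with distribution function

$$
F(x)=\begin{cases}0,&x<0,\\ g'(x),&0\le x<\pi,\\ 1,&x\ge\pi .\end{cases}\tag{1.1}
$$

Theorem 3.2 of AGS says that $q_n=P(Z_n=0)$ is the optimal stopping value of $X_1,\dots,X_n$. The proof matches two recursions, and the existence of a coupling is left open. Their Theorem 6.1 treats varying offspring laws, provided the extinction probabilities of the individual laws satisfy $\pi_1\ge\dots\ge\pi_n$.

We show that the identity is the expectation of an identity between events. The process and the $X_k$ can be constructed together with uniform variables $U_k$, each independent of $(X_1,\dots,X_k)$, so that almost surely, for all $n$,

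$$
\{Z_n=0\}=\bigcup_{k=1}^n\{U_k\le X_k\}=\{U_{t_n}\le X_{t_n}\},\tag{1.2}
$$

where $t_n$ is the optimal rule for horizon $n$. Stopping at time $k$ is thus a bet, with success probability $X_k$, on an event that forces extinction. No rule can win more often than the process dies out, and the optimal rule wins whenever it does.

The construction uses several known ideas. Size-biased trees are due to Kesten (1986) and Lyons, Pemantle and Peres (1995). The closest precedent is Geiger and Kersting (1999), who decompose a tree of given height along the line of descent of its leftmost highest individual; see also Geiger (1999). Markov chains running along a spine towards the root are used by Broutin, Devroye and Fraiman (2018). Pathwise solutions of stopping problems with a given horizon appear in Davis and Karatzas (1994) and Rogers (2002). Driver and Tehranchi (2018) represent functionals of continuous time branching processes through control problems of a different kind. To our knowledge, neither the coupling (1.2) nor the criteria of Section 6 have appeared before.

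Section 2 contains notation and two lemmas. In Section 3 we prove (1.2), and examples follow in Section 4. Section 5 extends the coupling to arbitrary types. In Section 6 we return to independent observations. We show that a rescaled correspondence holds in a varying environment if and only if survival is possible or all offspring means are finite, and we give the exact condition under which no rescaling is needed.

## 2. Basic Concepts

**(a) Optimal stopping.** For independent integrable $X_1,X_2,\dots$, let $V_k^n$ be the supremum of $EX_t$ over stopping rules with $k\le t\le n$. Backward induction (Chow, Robbins and Siegmund (1971), Theorem 3.2) gives

$$
V_n^n=EX_n,\qquad V_k^n=E[X_k\vee V_{k+1}^n],\quad k<n. \tag{2.1}
$$

The same recursion holds if the rules may use a larger filtration $\mathcal F_k$ for which each $X_k$ is independent of $\mathcal F_{k-1}$. Such an enlargement therefore does not change the values.

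**(b) Family trees.** Each individual has a type in a standard Borel space. Given their types, individuals reproduce independently. Each has a finite ordered list of children, whose number and types have a joint law depending measurably on the parent's type. A single type gives the Galton–Watson process. Taking the type to be the generation number gives the inhomogeneous process.

To break ties, every individual also carries an independent label, uniform on $(0,1)$. Let $\mathbf P_x$ be the law of the labelled tree $T$ descended from one individual of type $x$, and $\mathbf E_x$ the corresponding expectation. Write $Z_n$ for its generation sizes, and put

$$
H(T)=\inf\{n:Z_n=0\},\qquad u(x)=\mathbf P_x(H=\infty).
$$

A single vertex has $H=1$. We also allow an empty tree, with $H=0$.

**(c) Heirs and frames.** The *score* of a nonempty tree is $H-\theta$, where $\theta$ is the label of its root. Infinite trees have score $\infty$. The *heir* of an individual with children is the leftmost child whose subtree has maximal score.

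A *frame* $B$ is what remains of a tree when the subtree of one child of the root is deleted. The position and the type $y(B)$ of that child are retained. The subtrees of the other children are the *side trees*, and $D(B)$ is the largest value of $H$ among them, or $0$ if there are none. The frame is *open* if all side trees to the left of the vacancy are finite.

For a tree $T'$ with root type $y(B)$, let $B[T']$ be the result of planting $T'$ in the vacancy. We say that $T'$ *fits* $B$ if its root becomes the heir of the root of $B[T']$. Only open frames can be fitted, and an infinite tree of the right type fits every open frame. The empty tree fits nothing. We also adjoin *blocked* frames, which have a type $y(B)$, have $D(B)=\infty$, and are fitted by no tree.

For $T'$ of root type $y(B)$, the definitions give

$$
H(T')>D(B)\ \Longrightarrow\ T'\text{ fits }B\ \Longrightarrow\ H(T')\ge D(B)\vee1,\quad H(B[T'])=1+H(T').\tag{2.2}
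$$

Delete from a nonempty tree $T$ the subtree of the root's heir, then do the same within that subtree, and so on. This produces a sequence $\gamma(T)$ of $H(T)-1$ frames. If $T'$ fits $B$, then $\gamma(B[T'])=(B,\gamma(T'))$.

Let $B^i(T)$ be the frame obtained by deleting the subtree of the root's $i$th child, and define a measure on open frames by

$$
\Lambda_x(\cdot)=\mathbf E_x\sum_{i=1}^{Z_1}I\big(B^i(T)\in\cdot\,,\ B^i(T)\text{ is open}\big).
$$

**Lemma 2.1.** *For measurable $f\ge0$,*

$$
\int\Lambda_x(dB)\int \mathbf P_{y(B)}(dT')\,I(T'\text{ fits }B)\,f(B[T'])=\mathbf E_x[f(T);Z_1>0].
$$

*Proof.* Given $Z_1\ge i$ and $B^i(T)=B$, the deleted subtree has law $\mathbf P_{y(B)}$. The left side is therefore $\mathbf E_x[f(T)\sum_{i\le Z_1}I(\text{child } i\text{ is the heir})]$. A root with children has exactly one heir. ∎

The second lemma is deterministic. Let $B_1,B_2,\dots$ be frames and $T_0,T_1,\dots$ trees, where for $k\ge1$ the tree $T_k$ is empty or has root type $y(B_k)$. Say that step $k$ *succeeds* if $T_k$ fits $B_k$, and *fails* otherwise. Suppose that

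$$
T_{k-1}=B_k[T_k]\ \text{ if step $k$ succeeds},\qquad H(T_{k-1})\le1\ \text{ if it fails}.\tag{2.3}
$$

Define

$$
t_n=\min\{k\ge1:\ D(B_k)>n-k\ \text{ or }\ k=n\}.\tag{2.4}
$$

**Lemma 2.2.** *Under (2.3), the following are equivalent for each $n\ge1$:*

*(i) $H(T_0)\le n$;*

*(ii) some step $k\le n$ fails;*

*(iii) step $t_n$ fails.*

*If $H(T_0)>n$, then $\gamma(T_0)$ begins with $B_1,\dots,B_n$. If generation $n$ of $T_0$ has at least two members, their most recent common ancestor is in generation $t_n-1$.*

*Proof.* Clearly (iii) implies (ii). If $k$ is the first step that fails, then $H(T_0)=k-1+H(T_{k-1})\le k$ by (2.2). So (ii) implies (i).

Now suppose that step $k=t_n$ succeeds. Then $H(T_k)\ge D(B_k)\vee1>n-k$, and so $H(T_{k-1})>n-k+1$. If $1\le j<k$ and $H(T_j)>n-j$, then $H(T_j)>D(B_j)$ by (2.4). Hence step $j$ succeeds and $H(T_{j-1})>n-j+1$. Downward induction gives $H(T_0)>n$. So (i) implies (iii).

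If $H(T_0)>n$, the first $n$ steps succeed, so $T_0=B_1[\cdots B_n[T_n]\cdots]$. The roots $v_1,\dots,v_n$ of $T_1,\dots,T_n$ are then successive heirs. The condition $D(B_k)>n-k$ says that the subtree of some sibling of $v_k$ meets generation $n$. If that generation has a member other than $v_n$, the condition holds for some $k\le n$, and the least such $k$ is $t_n$. The parent of $v_{t_n}$ is then the most recent common ancestor. ∎

## 3. Coupling

In this section there is one type, which we drop from the notation. Let $Y$ be the offspring variable, with $p_j=P(Y=j)$ and $0<p_0<1$. Then $0=q_0<q_1<\cdots\uparrow\pi$ and $g(\pi)=\pi$. Moreover $\pi=1$ if and only if $EY\le1$ (Athreya and Ney (1972), Chapter I).

**Theorem 3.1.** *One probability space carries the Galton–Watson tree, i.i.d. variables $X_1,X_2,\dots$ with distribution (1.1), and variables $U_1,U_2,\dots$ with the following properties, where*

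$$
t_n=\min\{k\ge1:X_k\ge q_{n-k}\}.\tag{3.1}
$$

*(a) Each $U_k$ is uniform on $(0,1)$ and independent of $(X_1,\dots,X_k)$.*

*(b) Almost surely, (1.2) holds for all $n\ge1$.*

*(c) On $\{Z_n\ge2\}$, the most recent common ancestor of generation $n$ is in generation $t_n-1$.*

*Proof.* The total mass of $\Lambda$ is

$$
\sum_{j\ge1}p_j\sum_{i=1}^j\pi^{i-1}.
$$

This equals $(1-g(\pi))/(1-\pi)=1$ if $\pi<1$, and $EY\le1$ if $\pi=1$. Give any missing mass to a blocked frame, and call the resulting probability law $K$.

Define $\Phi(B,T',\eta)$ to be $B[T']$ if $T'$ fits $B$, and otherwise a single vertex with label $\eta$. Let $B\sim K$, $T'\sim\mathbf P$ and a uniform $\eta$ be independent. By Lemma 2.1, the law of $\Phi(B,T',\eta)$ agrees with $\mathbf P$ on trees whose root has children. The remaining mass, which must be $p_0$, lies on a single vertex with a uniform label. Hence

$$
\Phi(B,T',\eta)\sim\mathbf P.\tag{3.2}
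$$

For fixed $N$, take $T_N\sim\mathbf P$, frames $B_1,\dots,B_N\sim K$ and uniform $\eta_1,\dots,\eta_N$, all independent. Put

$$
T_{k-1}=\Phi(B_k,T_k,\eta_k),\qquad k=N,\dots,1.\tag{3.3}
$$

By (3.2), each $T_k$ has law $\mathbf P$ and is independent of $(B_j,\eta_j)_{j\le k}$. The joint laws for different $N$ are therefore consistent. All spaces involved are standard Borel, so Kolmogorov's extension theorem gives infinite sequences with the same properties. Our Galton–Watson tree is $T_0$.

Define the *rank* of a tree with root label $\theta$ by

$$
R=\begin{cases}q_H-\theta(q_H-q_{H-1}),&H<\infty,\\ \pi+(1-\pi)\theta,&H=\infty.\end{cases}\tag{3.4}
$$

Under $\mathbf P$ the rank is uniform on $(0,1)$. On finite trees, rank and score define the same order. Set $U_k=R(T_k)$ and

$$
X_k=\pi\wedge(\text{largest rank of a side tree of }B_k).\tag{3.5}
$$

Here $X_k=0$ if there are no side trees, and $X_k=1$ if $B_k$ is blocked, which is possible only when $\pi=1$. Property (a) is immediate.

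The $X_k$ are i.i.d. with values in $[0,\pi]$. Let $0\le x<\pi$. A frame whose side trees all have rank at most $x$ is open. Counting the $j$ possible vacancies in a family of size $j$, we get

$$
P(X_k\le x)=\sum_{j\ge1}jp_jx^{j-1}=g'(x).
$$

Thus $X_k$ has distribution (1.1).

Outside the null event $\{U_k=X_k\}$, step $k$ succeeds exactly when $U_k>X_k$. To see this, suppose first that $T_k$ is finite. It fits precisely when the frame is unblocked and all side trees are finite and of smaller rank, which is the condition $U_k>X_k$. If $T_k$ is infinite, then $\pi<1$, so the frame is open. In that case $T_k$ fits, and $U_k>\pi\ge X_k$.

Finally, for $j\ge1$ we have $X_k\ge q_j$ if and only if $D(B_k)>j$. So (3.1) and (2.4) define the same rule, and Lemma 2.2 gives (b) and (c). ∎

**Corollary 3.2.** *For every stopping rule $t\le n$ for $X_1,X_2,\dots$,*

$$
q_n-EX_t=P(Z_n=0,\ U_t>X_t).\tag{3.6}
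$$

*In particular $t_n$ is optimal and $V_1^n=q_n$. Moreover,*

$$
P(Z_n=0\mid X_1,\dots,X_{t_n})=X_{t_n}.\tag{3.7}
$$

*Proof.* By (a), $P(U_k\le X_k\mid X_1,\dots,X_k)=X_k$. Summing over the events $\{t=k\}$ gives $P(U_t\le X_t\mid X_1,\dots,X_t)=X_t$. By (b), the event $\{U_t\le X_t\}$ is contained in $\{Z_n=0\}$, with equality for $t=t_n$. ∎

**Remarks.**

**3.1** The proof uses neither backward induction nor iteration of $g$. It also identifies the observations. On $\{Z_k>0\}$, the variable $X_k$ is the rank, capped at $\pi$, of the longest-lived family founded by a sibling of the $k$th heir. The atom of $F$ at $0$ corresponds to an only child. When $\pi<1$, the atom at $\pi$ corresponds to a sibling whose family never dies out.

**3.2** When $EY=1$, the tree $B_1[B_2[\cdots]]$ is Kesten's size-biased tree. If $\hat Z_n$ are its generation sizes, Lemma 2.2 gives

$$
Z_n=\hat Z_n\,I(U_{t_n}>X_{t_n})\quad\text{for all }n\ge1.
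$$

**3.3** The conditioning in (3.7) cannot be replaced by conditioning on the whole sequence, in any coupling, unless $g$ is linear. Since $\{Z_1=0\}\subset\{Z_2=0\}$, this would force $X_1\le X_{t_2}$ almost surely. That inequality fails on $\{X_2<X_1<q_1\}$, which has positive probability.

## 4. Examples

**Example 4.1.** Let $P(Y=m)=p=1-P(Y=0)$, with $m\ge2$. AGS found by calculation that $X$ is a mixture of a point mass at $\pi$ and the maximum of $m-1$ uniform variables on $(0,\pi)$. By (3.5), these variables are the ranks of the $m-1$ side trees.

For $m=2$ and $p=1/2$, the observations are uniform on $(0,1)$. The optimal rule then stops at the first side tree that reaches generation $n$.

**Example 4.2.** On $\{Z_n>0\}$, let $G_n$ be the generation of the most recent common ancestor of generation $n$, with $G_n=n$ if $Z_n=1$. For $k<n$, the coupling gives

$$
P(Z_n>0,\ G_n\ge k)=E[1-X_{t_n};\,t_n>k]=(1-q_{n-k})\,P(t_n>k).
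$$

Suppose $EY=1$ and $\sigma^2=\operatorname{Var}Y<\infty$. Then $n(1-q_n)\to2/\sigma^2$ and $n(1-F(q_n))\to2$ (AGS, Theorem 5.1). For $k/n\to x\in(0,1)$ it follows that

$$
P(t_n>k)=\prod_{j=n-k}^{n-1}F(q_j)\to(1-x)^2,\qquad P(G_n\ge k\mid Z_n>0)\to1-x.
$$

The second limit is the theorem of Zubkov (1975). His uniform law is thus the limit law of $t_n/n$, weighted by the statistician's loss $1-X_{t_n}$.

## 5. General branching processes

For general types the mass of $\Lambda_x$ may exceed one, or even be infinite. We compensate by weighting the observations. It is now more convenient to minimize a cost, which plays the role of $1-X_k$.

Fix the ancestor's type $x_0$. A *history* is a finite sequence $b$ of frames. Let $y(b)$ be the type of the vacancy in its last frame, or $x_0$ if $b$ is empty. A *weight* is a measurable function $c$ from histories to $(0,\infty)$, equal to $1$ at the empty history, such that for all $b$

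$$
\int\frac{c(b)}{c(b,B)}\,\Lambda_{y(b)}(dB)\le1,\qquad c(b)\,u(y(b))\le2.\tag{5.1}
$$

Let $K_b$ be the measure $[c(b)/c(b,B)]\Lambda_{y(b)}(dB)$, with any missing mass placed on a blocked frame. The type of this blocked frame may be any prescribed measurable function of $y(b)$.

Generate frames successively, giving $B_k$ the conditional law $K_{b_{k-1}}$, where $b_k=(B_1,\dots,B_k)$. Put $\xi_k=y(b_k)$. The statistician observes $\mathcal F_k=\sigma(b_k)$, and the cost of stopping at time $k$ is

$$
W_k=c(b_k)\,\mathbf P_{\xi_k}\{T':T'\text{ fits }B_k\}.\tag{5.2}
$$

Neither the frames nor the costs depend on a horizon. Let $t_n$ be the rule (2.4).

**Theorem 5.1.** *Every branching process of Section 2(b) has a weight. For any weight, the frames can be coupled with a tree $T\sim\mathbf P_{x_0}$ and nonnegative variables $L,C_1,C_2,\dots$ so that*

$$
E[L\mid T]=1,\qquad E[C_k\mid\mathcal F_k]=W_k,\tag{5.3}
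$$

*and almost surely, for all $n\ge1$,*

$$
L\,I(Z_n>0)=\min_{k\le n}C_k=C_{t_n}.\tag{5.4}
$$

*On $\{L>0,Z_n\ge2\}$, the most recent common ancestor of generation $n$ is in generation $t_n-1$. If $c\le1$, then $L=1$ and the $C_k$ are indicators. In all cases,*

$$
P(Z_n>0)=\min_{1\le t\le n}EW_t=EW_{t_n},\tag{5.5}
$$

*the minimum being over stopping rules.*

*Proof.* We first exhibit a weight. Let $a_k=2-2^{-k}$ and $\varepsilon_k=1-a_{k-1}/a_k$. Let $N(B)$ be one plus the number of side trees of $B$, with $N(B)=1$ if $B$ is blocked. For $b$ of length $k-1$, define

$$
c(b,B)=\begin{cases}a_k/u(y(B)),&u(y(B))>0,\\ c(b)N(B)/\varepsilon_k,&u(y(B))=0.\end{cases}
$$

Every history $b$ of length $k-1$ satisfies $c(b)u(y(b))\le a_{k-1}<2$. Lemma 2.1 with $f=I(H=\infty)$ gives $\int u(y(B))\Lambda_x(dB)=u(x)$. The definition of $\Lambda_x$ gives $\int N(B)^{-1}\Lambda_x(dB)\le1$. Hence the integral in (5.1) is at most $a_{k-1}/a_k+\varepsilon_k=1$.

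Now let $c$ be any weight. We define a function $\ell\ge1$ on finite and infinite sequences of frames. If $c\le1$, take $\ell\equiv1$. Otherwise take $\ell=4$ on infinite sequences, and on a finite sequence take twice the maximum of $c$ over its initial segments, including the empty and the full one. Put

$$
\nu_b(dT')=\frac{c(b)}{\ell(b,\gamma(T'))}\,\mathbf P_{y(b)}(dT').\tag{5.6}
$$

This measure has mass at most one. That is clear when $c\le1$. Otherwise finite trees contribute at most $1/2$ by the definition of $\ell$, and infinite trees at most $1/2$ by (5.1). Give the remaining mass to the empty tree.

Let $B\sim K_b$ and, given $B$, let $T'\sim\nu_{(b,B)}$. The factors $c(b,B)$ cancel, and $(B,\gamma(T'))=\gamma(B[T'])$ whenever $T'$ fits $B$. Lemma 2.1 therefore yields, for $f\ge0$,

$$
\begin{aligned}
E\big[f(B[T']);\,T'\text{ fits }B\big]
&=\int\Lambda_{y(b)}(dB)\int\mathbf P_{y(B)}(dT')\,I(T'\text{ fits }B)\,
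\frac{c(b)f(B[T'])}{\ell(b,\gamma(B[T']))}\\
&=\int_{\{H\ge2\}}f\,d\nu_b .
\end{aligned}
$$

In particular, $T'$ fails to fit with probability $\nu_b(H\le1)$. Define a new tree to be $B[T']$ if $T'$ fits, and otherwise a fresh draw from $\nu_b(\,\cdot\mid H\le1)$. This new tree has law $\nu_b$.

For fixed $N$, generate $b_N$, draw $T_N$ from $\nu_{b_N}$, and use the step just described to obtain $T_{N-1},\dots,T_0$. By downward induction, $T_k$ has conditional law $\nu_{b_k}$ given $\mathcal F_k$. The trees $T_{k-1},\dots,T_0$ are generated from $(b_k,T_k)$ by a mechanism that does not depend on $N$. Thus the joint laws are consistent, and they extend to infinite sequences satisfying (2.3).

For nonempty $T_k$, write $\ell_k=\ell(b_k,\gamma(T_k))$. Let $C_k=\ell_k$ if step $k$ succeeds, and $C_k=0$ otherwise. Then $E[C_k\mid\mathcal F_k]=W_k$ by (5.6).

If $T_0$ is nonempty, set $T=T_0$ and $L=\ell_0$. Otherwise set $L=0$, and draw $T$ from the normalization of the measure

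$$
\big(1-1/\ell(\gamma(T'))\big)\,\mathbf P_{x_0}(dT'),
$$

whose total mass is the probability that $T_0$ is empty. By (5.6), $T\sim\mathbf P_{x_0}$ and $E[Lf(T)]=\mathbf E_{x_0}f$ for all $f\ge0$. This proves (5.3). If $c\le1$, then $T_0$ is almost surely nonempty, $L=1$ and $C_k\in\{0,1\}$.

If step $k$ succeeds, then $\ell_{k-1}=\ell_k$. So when $H(T_0)>n$, Lemma 2.2 gives $C_1=\dots=C_n=L$, and $Z_n>0$. When $H(T_0)\le n$, it gives $C_{t_n}=0$, and either $L=0$ or $Z_n=0$. This proves (5.4). The assertion about the common ancestor also follows from Lemma 2.2, since $T=T_0$ on $\{L>0\}$.

Finally, for any stopping rule $t\le n$,

$$
EW_t=EC_t\ge E[L\,I(Z_n>0)]=P(Z_n>0),
$$

with equality for $t=t_n$. ∎

The costs $W_k$ are in general dependent. For the usual multitype processes, the dependence can be confined to a Markov chain of types. Call a process with countably many types *irreducible* if, for all types $x,y$, an individual of type $x$ has a descendant of type $y$ in a later generation with positive probability.

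**Theorem 5.2.** *For an irreducible process with countably many types, let $u_n(x)=\mathbf P_x(Z_n>0)$ and*

$$
h(x)=\liminf_{n\to\infty}u_n(x)/u_n(x_0).
$$

*Then $c(b)=1/h(y(b))$ is a weight. With this weight, $(\xi_k,W_k)$ is a time-homogeneous Markov chain whose transitions depend only on the first coordinate.*

*Proof.* Irreducibility gives $u_n(x)>0$. For any $x,y$ it also gives $r$ and $\delta>0$ such that $u_n(x)\ge u_{n+r}(x)\ge\delta u_n(y)$ for all $n$. Hence $0<h<\infty$. Also $h(x_0)=1$, and $h\ge u$ because $u_n(x_0)\le1$.

Let $y_1,\dots,y_{Z_1}$ be the types of the root's children. Decomposing according to the leftmost child whose subtree reaches generation $n+1$,

$$
u_n(x)\ge u_{n+1}(x)=\mathbf E_x\sum_{i=1}^{Z_1}u_n(y_i)\prod_{j<i}(1-u_n(y_j)).
$$

Divide by $u_n(x_0)$ and apply Fatou's lemma:

$$
h(x)\ge\mathbf E_x\sum_{i=1}^{Z_1}h(y_i)\prod_{j<i}(1-u(y_j))=\int h(y(B))\,\Lambda_x(dB).
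$$

Thus (5.1) holds. The last assertion follows because $K_b$ depends only on $y(b)$, and $(\xi_k,W_k)$ is a fixed function of $B_k$. ∎

With one type, $h=1$ and $W_k=1-X_k$, so we recover the variables of Section 3.

## 6. Inhomogeneous branching processes

Let members of generation $k-1$ have offspring variable $Y_k$, with generating function $g_k$. We assume only that $P(Y_k=0)<1$. Put

$$
q_{k,n}=g_{k+1}(\cdots g_n(0)\cdots),\qquad q_{k,k}=0,\qquad s_k=\lim_{n\to\infty}q_{k,n}.
$$

Thus $q_{k,n}<1$ is the probability that a member of generation $k$ has no descendants in generation $n$. Since $s_{k-1}=g_k(s_k)$ and $g_k$ is strictly increasing, either all $s_k$ equal $1$ or none does. Define

$$
r_k(s)=E\sum_{i=1}^{Y_k}s^{i-1},\qquad
\rho_k=r_k(s_k)=\begin{cases}(1-s_{k-1})/(1-s_k),&s_0<1,\\ EY_k,&s_0=1.\end{cases}\tag{6.1}
$$

For $s<1$ we have $r_k(s)=(1-g_k(s))/(1-s)$.

The equations $V_1^n=q_{0,n}$ alone have the trivial solution $X_n\equiv q_{0,n}$. The correspondence of AGS says more: it matches the problem starting at time $k+1$ with the process starting in generation $k$. We ask for the same, first allowing a change of scale.

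**Theorem 6.1.** *The following are equivalent.*

*(a) There are independent integrable $X_1,X_2,\dots$ and constants $\alpha_k$ and $c_k>0$ such that $V_{k+1}^n=\alpha_k+c_kq_{k,n}$ for all $0\le k<n$.*

*(b) The process survives with positive probability, or $EY_k<\infty$ for every $k$.*

*Under (b) one may take*

$$
c_k=\rho_1\cdots\rho_k,\qquad \alpha_k=1-c_k,\qquad X_k=1-c_k(1-\hat X_k),
$$

*where the $\hat X_k\in[0,s_k]$ are independent, with $P(\hat X_k\le x)=g_k'(x)/\rho_k$ for $0\le x<s_k$. Then $V_1^n=P(Z_n=0)$ for all $n$, and the coupling of Theorem 5.1 holds with $W_k=1-X_k$.*

*Proof.* Take the type of an individual to be its generation. Then $u(k)=1-s_k$, and $\Lambda_{k-1}$ has total mass $\rho_k>0$. Give a blocked frame at step $k$ the type $k$.

Consider any weight whose value $c_k$ depends only on the type $k$. The frames are then independent. Rank the trees rooted in generation $k$ as in (3.4), with $q_{k,k+j}$ in place of $q_j$ and $s_k$ in place of $\pi$. Define $\hat X_k$ as in (3.5), with $\hat X_k=1$ on a blocked frame.

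Ranks are again uniform, and almost surely order finite trees as scores do. So a fresh tree fits $B_k$ with probability $1-\hat X_k$, and $W_k=c_k(1-\hat X_k)$. Counting vacancies as before,

$$
P(\hat X_k\le x)=\begin{cases}(c_{k-1}/c_k)\,g_k'(x),&0\le x<s_k,\\ (c_{k-1}/c_k)\,\rho_k,&s_k\le x<1.\end{cases}\tag{6.2}
$$

Assume (b). Then every $\rho_k$ is finite. The choice $c_k=\rho_1\cdots\rho_k$ is a weight, since $c_{k-1}\rho_k/c_k=1$ and $c_k(1-s_k)=1-s_0$. Formula (6.2) gives the stated distributions.

Likewise $(c_j/c_k)_{j\ge k}$ is a weight for the process started in generation $k$. Its frames have the laws of $B_{k+1},B_{k+2},\dots$, and its costs are $W_j/c_k$. By (5.5),

$$
\min_{k<t\le n}EW_t=c_k(1-q_{k,n}).\tag{6.3}
$$

By Section 2(a), observing the frames rather than the costs does not change this value. Thus (a) holds.

Conversely, assume (a), and suppose that extinction is certain. By (2.1), for $n'>n>k\ge1$,

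$$
V_k^{n'}-V_k^n\le V_{k+1}^{n'}-V_{k+1}^n .
$$

Letting $n'\to\infty$ gives $c_{k-1}(1-q_{k-1,n})\le c_k(1-q_{k,n})$, that is, $r_k(q_{k,n})\le c_k/c_{k-1}$. Letting $n\to\infty$, monotone convergence gives $EY_k\le c_k/c_{k-1}<\infty$. ∎

Without rescaling there is an evident obstruction, since an additional observation cannot lower the value. The next theorem shows that it is the only one.

**Theorem 6.2.** *The following are equivalent.*

*(a) There are independent integrable $X_1,X_2,\dots$ with $V_{k+1}^n=q_{k,n}$ for all $0\le k<n$.*

*(b) $q_{k-1,n}\ge q_{k,n}$ for all $1\le k<n$.*

*(c) $\rho_k\le1$ for all $k$.*

*In this case the $X_k$ may be taken in $[0,1]$. They can be coupled with the process and with events $A_k$ so that $P(A_k\mid\mathcal F_k)=X_k$ and, almost surely for all $n$,*

$$
\{Z_n=0\}=A_1\cup\dots\cup A_n=A_{t_n}.
$$

*Proof.* Statement (a) implies (b) because $V_k^n\ge V_{k+1}^n$. Statement (b) says that $r_k(q_{k,n})\le1$, and letting $n\to\infty$ gives (c).

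Under (c), the constant $1$ is a weight for the process started in any generation. So (6.2) and (6.3) hold with $c_k=1$, and $X_k=\hat X_k$ satisfies (a). The coupling is that of Theorem 5.1, with $L=1$ and $A_k=\{C_k=0\}$. ∎

When the means are finite, there is also a formula that requires no knowledge of the $s_k$.

**Corollary 6.3.** *Suppose all $EY_k$ are finite, and let $\mu_k=EZ_k$. Let $\hat X_k$ be independent, with distribution functions $g_k'(x)/EY_k$ on $[0,1]$. Then for every $n$,*

$$
P(Z_n>0)=\min_{1\le t\le n}E\big[\mu_t(1-\hat X_t)\big].
$$

*Proof.* Neither side depends on the $Y_k$ with $k>n$. Replace these by Bernoulli$(1/2)$ variables. Extinction is then certain, and Theorem 6.1 applies with $s_k=1$ and $c_k=\mu_k$ for $k\le n$. ∎

**Example 6.1.** Let the $Y_k$ be Poisson, with arbitrary positive means. If $\mathcal E_1,\mathcal E_2,\dots$ are i.i.d. standard exponential variables, Corollary 6.3 becomes

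$$
P(Z_n>0)=\min_{1\le t\le n}E\big[(\mu_{t-1}\mathcal E_t)\wedge\mu_t\big].
$$

Subcritical and supercritical generations may occur in any order.

**Remarks.**

**6.1** If only horizons $n\le N$ are of interest, put $Y_k=1$ for $k>N$. Survival is then possible, so Theorem 6.1 applies even when the means are infinite. The condition of Theorem 6.2 becomes

$$
q_{0,N}\ge q_{1,N}\ge\dots\ge q_{N-1,N}.\tag{6.4}
$$

It is also necessary for the unscaled correspondence up to horizon $N$, since $V_k^N$ is nonincreasing in $k$.

The hypothesis $\pi_1\ge\dots\ge\pi_N$ of AGS implies (6.4). Indeed, backward induction gives $q_{k,N}\le\pi_{k+1}\le\pi_k$ for $1\le k<N$, and $g_k(s)\ge s$ on $[0,\pi_k]$. The converse is false. For $g_1(s)=(1+2s^2)/3$ and $g_2(s)=(1+3s)/4$, we have $\pi_1=1/2<\pi_2=1$, yet $q_{0,2}=3/8>q_{1,2}=1/4$.

**6.2** Theorem 3.1 cannot be extended unchanged to every environment, however the independent $[0,1]$-valued observations are chosen. Take $Y_1=2$ and $Y_2$ Bernoulli$(1/2)$. Then $V_1^1=P(Z_1=0)=0$ forces $X_1=0$. Since $V_1^2=1/4$, an optimal rule for horizon $2$ never stops at time $1$. But on $\{Z_2=2\}$ the most recent common ancestor is the root, so part (c) would require it to stop there.

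The weighted problem resolves this. In Corollary 6.3, the first cost is uniform on $(0,2)$ and the second equals $1$. The minimal expected cost is $3/4=P(Z_2>0)$.

## References

[1] Assaf, D., Goldstein, L. and Samuel-Cahn, E. (2000). An unexpected connection between branching processes and optimal stopping. *J. Appl. Prob.* **37**, 613–626. arXiv:math/0510587.

[2] Athreya, K.B. and Ney, P.E. (1972). *Branching Processes*. Springer, New York.

[3] Broutin, N., Devroye, L. and Fraiman, N. (2018). Recursive functions on conditional Galton–Watson trees. arXiv:1805.09425.

[4] Chow, Y.S., Robbins, H. and Siegmund, D. (1971). *Great Expectations: The Theory of Optimal Stopping*. Houghton Mifflin, Boston.

[5] Davis, M.H.A. and Karatzas, I. (1994). A deterministic approach to optimal stopping. In *Probability, Statistics and Optimisation*, F.P. Kelly, ed., Wiley, 455–466.

[6] Driver, D.P. and Tehranchi, M.R. (2018). Optimisation-based representations for branching processes. arXiv:1803.09688.

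[7] Geiger, J. (1999). Elementary new proofs of classical limit theorems for Galton–Watson processes. *J. Appl. Prob.* **36**, 301–309.

[8] Geiger, J. and Kersting, G. (1999). The Galton–Watson tree conditioned on its height. In *Probability Theory and Mathematical Statistics (Vilnius, 1998)*, 277–286.

[9] Kesten, H. (1986). Subdiffusive behavior of random walk on a random cluster. *Ann. Inst. H. Poincaré Probab. Statist.* **22**, 425–487.

[10] Lyons, R., Pemantle, R. and Peres, Y. (1995). Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. *Ann. Probab.* **23**, 1125–1138.

[11] Rogers, L.C.G. (2002). Monte Carlo valuation of American options. *Math. Finance* **12**, 271–286.

[12] Zubkov, A.M. (1975). Limiting distributions of the distance to the closest common ancestor. *Theory Probab. Appl.* **20**, 602–612.
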